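\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Str}{Str}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Horocycle averages of modular functions of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kutasov--Seiberg formula expresses the vacuum energy of a tachyon-free closed string as a limit of horocycle averages of its partition function. Whether it holds for the exponentially growing functions that arise from heterotic strings has been an open problem, posed in mathematical form by Cardella. We show that it does not, and we determine the true asymptotics. A heterotic partition function satisfies the formula if and only if it has no exponentially growing term. In particular, the first four mass supertraces of the $O(16)\times O(16)$ string, which were predicted to vanish, equal $2112$, $1920$, $1152$ and $384$. In even dimensions we prove corrected supertrace formulas, and we find the threshold for the regulators with which they hold.
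\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two basic invariants of a modular function are its integral over the fundamental domain and the constant term of its Fourier expansion. The Rankin--Selberg method recovers the first from the second. In number theory, this gives mean values of Fourier coefficients. In string theory, it ties the vacuum energy to the masses of the physical states.

To be precise, let $F$ be a continuous $\SL_2(\Z)$-invariant function of $z=x+iy$ in the upper half-plane $\HH$. Let $\mathcal F$ be the standard fundamental domain, put $d\mu=y^{-2}dx\,dy$, and set
$$g_F(y):=\int_0^1F(x+iy)\,dx,\qquad I(F):=\lim_{T\to\infty}\int_{\mathcal F\cap\{y\le T\}}F\,d\mu .$$
If $F$ grows slowly at the cusp, then
\begin{equation}\label{KS}
\lim_{y\to0}g_F(y)=\frac3\pi I(F)
\end{equation}
(see \cite{Sa,Za}). In physics, \eqref{KS} is called the Kutasov--Seiberg formula \cite{KS}.

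The partition functions of heterotic strings grow exponentially, but only in non-zero Fourier modes. They satisfy, for $y\ge1$ and some $\eta<1$,
\begin{equation}\label{growth}
F(z)=\sum_{\tau=(\alpha,\beta,\kappa)\in S}y^{\alpha}e^{2\pi\beta y}\bigl(A_\tau\cos2\pi\kappa x+A'_\tau\sin2\pi\kappa x\bigr)+O(y^\eta),
\end{equation}
where $S$ is a finite set of triples with $\alpha\in\C$, $\kappa\in\N$ and $0<\beta\le\kappa$. We say that such an $F$ has \emph{heterotic growth}. The growing terms integrate to zero in $x$, so $I(F)$ is finite, and these terms were expected to be harmless for $g_F$ as well. The behavior of $g_F$ in their presence was left as an open problem by Cardella \cite{Ca} and by Angelantonj, Cardella, Elitzur and Rabinovici \cite{ACER}. In this paper we solve that problem.

Call $\tau$ \emph{nearly holomorphic} if $\beta=\kappa$ and $\alpha\in\{0,-1,-2,\dots\}$. Let $S_0$ be the set of such triples in $S$, and let $S_1$ be the set of the other triples with $A_\tau\ne0$. With $B_k$ the Bernoulli numbers and $\sigma_k$ the divisor sums, put, for integers $0\le l\le m$,
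$$\lambda_{m,l}:=\binom ml\frac{2\,(2l+2)!}{(m+l+1)!\,B_{2l+2}},\qquad
P_{m,\kappa}(y):=\sum_{l=0}^m\lambda_{m,l}\,\sigma_{2l+1}(\kappa)(4\pi\kappa)^{m-l}y^{-l}.$$

\begin{theorem}\label{thmA}
Let $F$ have heterotic growth.
\begin{enumerate}
\item[(i)] If $S_1$ is empty, then, as $y\to0$,
$$g_F(y)=\frac3\pi I(F)+\sum_{\tau\in S_0}A_\tau P_{-\alpha,\kappa}(y)+o(1).$$
\item[(ii)] Otherwise, let $\beta_*$ be the largest $\beta$ that occurs in $S_1$. Then
$$\limsup_{y\to0}\,y\log|g_F(y)|=\pi\beta_* .$$
\end{enumerate}
\end{theorem}

Section \ref{mainS} gives an asymptotic formula in case (ii).

\begin{remark}
The question in \cite{Ca} concerns a single term $y^\alpha e^{2\pi\beta y}e^{\pm2\pi i\kappa x}$ with $\Re\alpha<1/2$ and, in our normalization, $\beta<1/2$. For every $\alpha$ and every $\beta>0$ in this range, Theorem \ref{thmA} shows that $g_F$ is unbounded. Smooth functions $F$ with this growth exist: multiply the term by a smooth cutoff that is $0$ for $y\le1$ and $1$ for $y\ge2$, and form the Poincar\'e series.
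\end{remark}

For the application to strings, we use the following class. Here $q^n:=e^{2\pi inz}$.

\begin{definition}\label{het}
Let $2\le D\le10$ be an integer and $m:=D/2-1$. A \emph{tachyon-free heterotic partition function in dimension $D$} is an $\SL_2(\Z)$-invariant function
$$Z(z)=y^{-m}\sum_{n,n'}a(n,n')\,q^n\bar q^{\,n'},\qquad a(n,n')\in\R,$$
where $n\ge-1$ and $n'\ge-1/2$ are real with $n-n'\in\Z$, such that:
\begin{enumerate}
\item[(a)] for each $X$, only finitely many non-zero terms have $n+n'\le X$;
\item[(b)] $\sum|a(n,n')|e^{-2\pi(n+n')y}\ll e^{C/y}$ for $0<y\le1$ and some $C$;
\item[(c)] $a(n):=a(n,n)$ vanishes for $n<0$.
\end{enumerate}
\end{definition}

The number $a(n)$ counts the bosons minus the fermions of squared mass $n$. Following Dienes, Moshe and Myers \cite{DMM}, we define the \emph{supertraces} by
\begin{equation}\label{Str}
\Str M^{2j}:=\lim_{\eps\to0^+}\sum_na(n)\,n^je^{-\eps n}.
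\end{equation}
For $0\le b<1/2$, put $N_b:=a(b-1,b)$. These are the coefficients of the growing terms of $Z$, which are known as unphysical tachyons.

\begin{theorem}\label{thmB}
Let $Z$ be as in Definition \ref{het}. Then \eqref{KS} holds for $Z$ if and only if every $N_b$ vanishes. Moreover:
\begin{enumerate}
\item[(i)] If $D$ is even and $N_b=0$ for all $b>0$, then, for integers $0\le j\le m$,
\begin{equation}\label{corrected}
\Str M^{2j}=(-1)^jj!\left(N_0\lambda_{m,m-j}+\mathbf 1_{j=m}\,\frac{3\,I(Z)}{\pi(4\pi)^m}\right).
\end{equation}
\item[(ii)] Suppose that some $N_b$ is non-zero, where $b=0$ is disregarded if $D$ is even, and let $b_*$ be the least such $b$. Then $\Str 1$ does not exist, and
$$\limsup_{\eps\to0^+}\,\eps\log\Bigl|\sum_na(n)e^{-\eps n}\Bigr|=4\pi^2(1-2b_*).$$
\end{enumerate}
\end{theorem}

The relations in \cite[(12), (13)]{DMM} are \eqref{corrected} without the term in $N_0$. In particular, it is asserted there that the four supertraces below vanish.

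\begin{corollary}\label{O16}
For the ten-dimensional $O(16)\times O(16)$ string,
$$\Str1=2112,\qquad \Str M^2=1920,\qquad \Str M^4=1152,\qquad \Str M^6=384 .$$
\end{corollary}

In Section \ref{reg} we show that, for even $D$, formula \eqref{corrected} holds with no condition on the $N_b$ once $e^{-\eps n}$ is replaced by $e^{-\eps n^\rho}$, with $\rho$ between $1/2$ and an explicit threshold.

\section{Context and earlier work}

Rankin and Selberg treated functions of rapid decay. Zagier \cite{Za} extended their method to polynomial growth, and Sarnak \cite{Sa} proved that long closed horocycles equidistribute in the unit tangent bundle. Kutasov and Seiberg \cite{KS} read \eqref{KS} as an almost exact cancellation between bosons and fermions. The supertrace relations of \cite{DMM} were deduced from it, and it underlies later work on non-supersymmetric strings, such as \cite{ADM,AD,CPTW}. A related cancellation, for averages over the sectors of a model, is studied in \cite{Di,AFL}. That is a different average, and we do not consider it.

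The heterotic case was known to need special treatment. According to a footnote in \cite{DMM}, it is handled in \cite{KS} by placing the theory in a box and removing the box at the end. We make no claim about that order of limits. Our results concern the limits \eqref{KS} and \eqref{Str} for a fixed function, which is how they are stated in \cite{DMM}.

The closest rigorous work is \cite{Ca}, which obtains partial results for exponential growth by unfolding against a theta series. The paper \cite{ACER} discusses heterotic examples, and notes that $j-744$ has zero constant term and integral $-8\pi$. That example is the case $P_{0,1}=24$ of Theorem \ref{thmA}(i). It shifts the limit in \eqref{KS}, but leaves open the question of convergence. Nearly holomorphic modular functions and their integrals are well understood \cite{LNSW,AFP}, and we use some of them in Section \ref{appl}. For general integrands, the lack of a Rankin--Selberg theorem is still noted in \cite[Appendix D]{ABLL}.

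The reason for the failure of \eqref{KS} is geometric. In the modular surface, the horocycle at height $y$ climbs to height $1/y$ along a circle. A growing term has mean zero on horizontal lines, but not on this circle. We isolate these excursions in Section \ref{prelim} and evaluate them in Section \ref{mainS}. Section \ref{appl} contains the application to supertraces, and Section \ref{reg} treats other regulators.

\section{Horocycle averages and their unfolding}\label{prelim}

We use the following form of equidistribution. It is usually stated for compactly supported functions, and it extends to bounded ones because all the measures involved have mass $1$.

\begin{theorem}[\cite{Sa}]\label{equi}
For each bounded continuous function $\Psi$ on $\SL_2(\Z)\backslash\SL_2(\R)$, the average
$$\int_0^1\Psi\left(\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\right)dx$$
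tends, as $y\to0$, to the integral of $\Psi$ against the invariant probability measure.
\end{theorem}

In this section we also allow $\beta=0$ in \eqref{growth}. For $\tau=(\alpha,\beta,\kappa)$, set
$$h_\tau(z):=\mathbf 1_{y>1}\,y^\alpha e^{2\pi\beta y}e^{-2\pi i\kappa x},\qquad
\Phi_\tau(Y):=\int_\R h_\tau\Bigl(\frac{-1}{x+i/Y}\Bigr)dx .$$
The point $-1/(x+i/Y)$ has imaginary part $Y/(1+Y^2x^2)$, so $\Phi_\tau(Y)=0$ for $Y\le1$. The substitution $x\mapsto-x$ shows that $\Phi_\tau$ is unchanged if $e^{-2\pi i\kappa x}$ is replaced by $e^{2\pi i\kappa x}$ in $h_\tau$.

Let $r_c(\kappa):=\sum_{d\in(\Z/c\Z)^\times}e^{2\pi i\kappa d/c}$ be the Ramanujan sum. We recall that
\begin{equation}\label{ram}
|r_c(\kappa)|\le\sigma_1(\kappa),\qquad \sum_{c\ge1}\frac{r_c(\kappa)}{c^{s}}=\frac{\kappa^{1-s}\sigma_{s-1}(\kappa)}{\zeta(s)}\quad(s>1).
\end{equation}
We define
\begin{equation}\label{G}
G_\tau(y):=\sum_{c\ge1}\frac{r_c(\kappa)}{c^2}\,\Phi_\tau\Bigl(\frac1{c^2y}\Bigr).
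\end{equation}
This is a finite sum, and it vanishes for $y\ge1$.

\begin{proposition}\label{decomp}
If $F$ satisfies \eqref{growth}, then, as $y\to0$,
$$g_F(y)=\frac3\pi I(F)+\sum_{\tau\in S}A_\tau G_\tau(y)+o(1).$$
\end{proposition}

\begin{proof}
We may assume that $1/2<\eta<1$. Let $h$ be $\mathbf 1_{y>1}$ times the sum in \eqref{growth}, and let $W(z):=\sum_\gamma h(\gamma z)$, where $\gamma$ runs over $\Gamma_\infty\backslash\SL_2(\Z)$ and $\Gamma_\infty$ is the stabilizer of $\infty$. The identity coset contributes $0$ to $g_W$. The other cosets have bottom rows $(c,d)$ with $c\ge1$, and for them
$$\gamma z\equiv\frac{\bar d}{c}-\frac1{c^2(z+d/c)}\pmod 1,\qquad d\bar d\equiv1\pmod c .$$
Summing over $d$ gives
$$\int_0^1\sum_{(d,c)=1}h_\tau(\gamma z)\,dx=r_c(\kappa)\int_\R h_\tau\Bigl(\frac{-1}{c^2z}\Bigr)dx=\frac{r_c(\kappa)}{c^2}\,\Phi_\tau\Bigl(\frac1{c^2y}\Bigr).$$
Both signs of $\kappa$ give the same result, so the sines drop out and $g_W=\sum A_\tau G_\tau$.

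On $\mathcal F$ we have $W=h$. Thus $R:=F-W$ is $O(y^\eta)$ on $\mathcal F$, it is continuous there off the line $y=1$, and $\int_{\mathcal F}R\,d\mu=I(F)$. For $T>1$, let $R_T$ be the invariant function equal to $\mathbf 1_{y\le T}R$ on $\mathcal F$. It is bounded and continuous almost everywhere, so Theorem \ref{equi} gives $g_{R_T}(y)\to\frac3\pi\int_{\mathcal F}R_T\,d\mu$. Furthermore, $|R-R_T|\ll\sum_\gamma\mathbf 1_{\Im\gamma z>T}(\Im\gamma z)^\eta$. Since $\int_\R(Y/(1+Y^2x^2))^\eta dx\ll Y^{\eta-1}$, the same unfolding gives, uniformly for $y<1$,
$$|g_R(y)-g_{R_T}(y)|\ll\sum_{c<(Ty)^{-1/2}}c^{-1}(c^2y)^{1-\eta}\ll T^{\eta-1}.$$
We now let $y\to0$ and then $T\to\infty$.
\end{proof}

\section{The asymptotic formula}\label{mainS}

By Proposition \ref{decomp}, it remains to evaluate $\Phi_\tau$. For a nearly holomorphic triple, the path of integration can be moved onto a horizontal line. The same device is used for paths running into the cusp in \cite{BFI} and \cite{DR}.

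\begin{lemma}\label{poly}
If $\tau=(-m,\kappa,\kappa)$ with $m\ge0$ an integer, then $G_\tau(y)=P_{m,\kappa}(y)+o(1)$ as $y\to0$.
\end{lemma}

\begin{proof}
Let $Y>1$ and $\xi=-1/(x+i/Y)$. Then $dx=d\xi/\xi^2$ and $1/\Im\xi=(Y+2i\xi)/\xi^2$. Hence
$$\Phi_\tau(Y)=\int\frac{(Y+2i\xi)^m}{\xi^{2m+2}}\,e^{-2\pi i\kappa\xi}\,d\xi,$$
taken along a circular arc from $i+\sqrt{Y-1}$ to $i-\sqrt{Y-1}$. The integrand is holomorphic on $\HH$, so we may replace the arc by its chord. On the rest of the line $\Im\xi=1$ we have $|\xi|^2\ge Y$, so $|Y+2i\xi|\le3|\xi|^2$ and the integrand is $O(|\xi|^{-2})$. Extending the chord to the whole line therefore costs $O(Y^{-1/2})$. Closing the line downwards gives $2\pi i$ times the residue at $0$, which is
$$Q(Y):=\sum_{l=0}^m(-1)^l\binom ml\frac{(2\pi)^{2l+2}\kappa^{2l+1}(4\pi\kappa)^{m-l}}{(m+l+1)!}\,Y^l .$$
Thus $\Phi_\tau(Y)-Q(Y)\ll\min(1,Y^{-1/2})$ for all $Y>0$. By dominated convergence, replacing $\Phi_\tau$ by $Q$ in \eqref{G} changes the sum by $o(1)$. The lemma now follows from \eqref{ram} and Euler's formula
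$$\zeta(2l+2)=\frac{(-1)^l(2\pi)^{2l+2}B_{2l+2}}{2\,(2l+2)!}.$$
\end{proof}

The other triples give exponentially large contributions.

\begin{lemma}\label{saddle}
Let $0<\beta\le\kappa$, and put $\nu:=\sqrt{\kappa^2-\beta^2}$ and $\vartheta:=\arcsin(\beta/\kappa)$. If $\beta<\kappa$, then, as $Y\to\infty$,
\begin{equation}\label{osc}
\Phi_\tau(Y)=\sqrt{\frac2\nu}\Bigl(\frac\kappa{2\nu}\Bigr)^{\alpha-1}Y^{\alpha-\frac32}e^{\pi\beta Y}
\Bigl(\cos\bigl(\pi\nu Y-(\alpha-1)\vartheta-\tfrac\pi4\bigr)+O(Y^{-\frac12})\Bigr).
\end{equation}
If $\beta=\kappa$, then
\begin{equation}\label{real}
\Phi_\tau(Y)=\pi\Bigl(\frac{\pi\kappa}4\Bigr)^{\alpha-1}Y^{2\alpha-2}e^{\pi\kappa Y}\Bigl(\frac1{\Gamma(\alpha)}+O(Y^{-1})\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $x=Y^{-1}\tan(\theta/2)$ and $w=e^{i\theta}$. Then $-1/(x+i/Y)=iY(1+w)/2$ has imaginary part $Y\cos^2(\theta/2)$, and $dx=d\theta/(2Y\cos^2(\theta/2))$. With $a_\pm:=(\kappa\pm\beta)/2$, we obtain
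$$\Phi_\tau(Y)=Y^{\alpha-1}e^{\pi\beta Y}J,\qquad
J:=\frac1{2i}\int U(w)\,e^{\pi Y(a_+w-a_-/w)}\,\frac{dw}w .$$
The path is the arc $\cos^2(\theta/2)>1/Y$ of the unit circle, and $U(w):=(1+w)^{2\alpha-2}(4w)^{1-\alpha}$, with principal branches. On the arc, $U(w)=\cos^{2\alpha-2}(\theta/2)$.

Where $|\theta|\ge3\pi/4$, the factor $U$ is bounded by a power of $Y$, and the exponential is at most $e^{-\pi\beta Y/\sqrt2}$. This part of $J$ is therefore exponentially small. For $0<r<1$, we deform the remaining part into the two segments $w=te^{\pm3\pi i/4}$, $r\le t\le1$, joined by the arc $w=re^{i\theta}$, $|\theta|\le3\pi/4$.

Suppose that $\beta<\kappa$, and take $r=\sqrt{a_-/a_+}$. On the segments,
$$\Re(a_+w-a_-/w)\le-a_+(t-r)/\sqrt2,$$
so they contribute $O(1/Y)$. On the arc, $a_+w-a_-/w=i\nu\sin\theta$. Stationary phase at $\theta=\pm\pi/2$ gives
$$J=\frac1{\sqrt{2\nu Y}}\sum_\pm U(\pm ir)\,e^{\pm i(\pi\nu Y-\pi/4)}+O(1/Y).$$
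We have $(1+r^2)/(4r)=\kappa/(2\nu)$ and $\pi/2-2\arctan r=\vartheta$. Hence $U(\pm ir)=(\kappa/2\nu)^{\alpha-1}e^{\mp i(\alpha-1)\vartheta}$, and \eqref{osc} follows.

Suppose that $\beta=\kappa$, so that $a_+=\kappa$ and $a_-=0$. Take $r=1/Y$ and put $w=v/Y$. On the deformed path, $(1+w)^{2\alpha-2}=1+O(|v|/Y)$. Therefore
$$J=\frac{(Y/4)^{\alpha-1}}{2i}\Bigl(\int v^{-\alpha}e^{\pi\kappa v}\,dv+O(1/Y)\Bigr),$$
where the integral is over a Hankel contour. This integral equals $2\pi i(\pi\kappa)^{\alpha-1}/\Gamma(\alpha)$, which gives \eqref{real}.
\end{proof}

We now insert the two lemmas into Proposition \ref{decomp}. The triples in $S_0$ contribute at most a power of $1/y$. For $\tau\in S_1$, Lemma \ref{saddle} gives $\Phi_\tau(Y)\ll Y^Ce^{\pi\beta Y}$ for $Y\ge1$ and some $C\ge0$. Hence the terms $c\ge2$ of \eqref{G} add up to $O(y^{-C}e^{\pi\beta/(4y)})$. We have proved the following.

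\begin{theorem}\label{main}
Let $F$ have heterotic growth, and suppose that $S_1$ is not empty. Then there is a $\beta'<\beta_*$ such that, as $y\to0$,
$$g_F(y)=\sum_{\tau\in S_1,\ \beta=\beta_*}A_\tau\Phi_\tau(1/y)+O(e^{\pi\beta'/y}),$$
where $\Phi_\tau$ satisfies \eqref{osc} or \eqref{real}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmA}]
Part (i) follows from Proposition \ref{decomp} and Lemma \ref{poly}. For (ii), we must show that the main terms in Theorem \ref{main} do not cancel. For each $\tau$ in that sum, $e^{-\pi\beta_*Y}\Phi_\tau(Y)$ is a combination of the functions $Y^se^{\pm i\pi\nu Y}$ with non-zero coefficients, plus $o(Y^{\Re s})$. Here $s=\alpha-3/2$ if $\nu>0$, and $s=2\alpha-2$ if $\nu=0$. Since $\beta=\beta_*$ is fixed, the pair $(s,\nu)$ determines $\tau$. If $s_*$ is the largest value of $\Re s$, we deduce that
$$g_F(1/Y)=Y^{s_*}e^{\pi\beta_*Y}\bigl(V(Y)+o(1)\bigr),\qquad V(Y)=\sum_kC_kY^{it_k}e^{i\omega_kY}.$$
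The sum is finite and non-empty, the $C_k$ are non-zero, and the real pairs $(t_k,\omega_k)$ are distinct. The integral $\int_1^TY^{it-1}e^{i\omega Y}dY$ is bounded in $T$ unless $t=\omega=0$. Therefore
$$\frac1{\log T}\int_1^T|V(Y)|^2\,\frac{dY}Y\longrightarrow\sum_k|C_k|^2>0 .$$
So $V$ is bounded and does not tend to $0$, which proves (ii).
\end{proof}

\section{The values of the supertraces}\label{appl}

Let $Z$ be as in Definition \ref{het}. A term of $Z$ grows exponentially when $n+n'<0$. If $n-n'\ge1$, then $n+n'\ge2n'+1\ge0$. If $n-n'\le-2$, then $n+n'\ge2n+2\ge0$. The case $n=n'<0$ is excluded by (c). This leaves $n=n'-1$, so
$$Z(z)=\sum_{0\le b<1/2}N_b\,y^{-m}e^{2\pi(1-2b)y}e^{-2\pi ix}+O(1)\qquad(y\ge1).$$
Thus $Z$ has heterotic growth, with triples $\tau_b=(-m,1-2b,1)$ and $A_{\tau_b}=N_b$. The triple $\tau_b$ is nearly holomorphic exactly when $b=0$ and $D$ is even. We put
\begin{equation}\label{f}
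f(y):=y^mg_Z(y)=\sum_na(n)e^{-4\pi ny}.
\end{equation}

\subsection{The divergent case}
Under the hypothesis of Theorem \ref{thmB}(ii), the set $S_1$ is not empty and $\beta_*=1-2b_*$. That part is therefore Theorem \ref{thmA}(ii), with $\eps=4\pi y$.

\subsection{The nearly holomorphic case}
Under the hypothesis of Theorem \ref{thmB}(i), Theorem \ref{thmA}(i) gives $f(y)=\Pi(y)+o(y^m)$, where
\begin{equation}\label{Pi}
\Pi(y):=N_0\sum_{l=0}^m\lambda_{m,l}(4\pi y)^{m-l}+\frac3\pi I(Z)\,y^m .
\end{equation}
The right-hand side of \eqref{corrected} is $(-4\pi)^{-j}\Pi^{(j)}(0)$, and the left-hand side is the limit of $(-4\pi)^{-j}f^{(j)}(y)$. By Taylor's theorem, it suffices to show that $f^{(j)}(y)$ has a finite limit as $y\to0$ for each $j\le m$.

Let $E_k=1+O(q)$ be the Eisenstein series, $\Delta=q+O(q^2)$ the discriminant, and $\widehat E_2=E_2-3/(\pi y)$. As $m\le4$, the function
$$H_m:=\Bigl(\frac\pi3\Bigr)^m\sum_{l=0}^m(-1)^l\binom ml\frac{\widehat E_2^{\,l}\,E_{12-2l}}{\Delta}$$
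is $\SL_2(\Z)$-invariant. Its only growing term is $y^{-m}q^{-1}$, and $y^mg_{H_m}(y)$ is a polynomial. Put $R:=Z-N_0H_m$. Then $R$ is the sum of $y^{-m}\sum_{n+n'\ge0}a(n,n')q^n\bar q^{\,n'}$ and of a polynomial in $1/y$ whose coefficients are power series in $q$. Differentiating termwise, which is justified by (b), we see that $y^{k+k'}\partial_x^k\partial_y^{k'}R$ is bounded on $\mathcal F$ whenever $k+k'\le m$. Consequently, for $j\le m$,
$$\Psi_j(\gamma):=\frac{d^j}{ds^j}R\bigl(\gamma(ie^s)\bigr)\Big|_{s=0}$$
is a bounded continuous function on $\SL_2(\Z)\backslash\SL_2(\R)$.

The average of $\Psi_j$ in Theorem \ref{equi} is $(y\,d/dy)^jg_R(y)$, so this has a finite limit as $y\to0$. Hence so does $y^jg_R^{(j)}(y)$ for every $j\le m$, and, by Leibniz's rule, so does $(y^mg_R)^{(j)}$. Since $f-y^mg_R$ is a polynomial, this proves \eqref{corrected}.

\begin{proof}[Proof of Theorem \ref{thmB}]
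Only the first assertion remains. If every $N_b$ vanishes, then \eqref{KS} holds by Proposition \ref{decomp}. Otherwise, either we are in case (ii), where $g_Z$ is unbounded, or we are in case (i) with $N_0\neq0$. In the latter case $g_Z(y)-\frac3\pi I(Z)=N_0P_{m,1}(y)+o(1)$, and $P_{m,1}$ is a non-zero polynomial in $1/y$.
\end{proof}

\subsection{The case of the $O(16)\times O(16)$ string}
In terms of the Jacobi theta constants, normalized so that $\theta_3=\sum_{n\in\Z}q^{n^2/2}$, and of $\Delta^{1/2}=q^{1/2}\prod_{n\ge1}(1-q^n)^{12}$, the partition function of this string \cite{AGMV,DH} is
$$Z_{16}=\frac{128}{y^4\,\overline{\Delta^{1/2}}}\left(\frac{\bar\theta_2^4}{\theta_2^8}+\frac{\bar\theta_4^4}{\theta_4^8}-\frac{\bar\theta_3^4}{\theta_3^8}\right).$$
The first summand is $8y^{-4}q^{-1}$ times a power series in $q$ and $\bar q$ with constant term $1$. In the other two, $n\ge0$ and $n'\ge-1/2$. The expansion begins
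$$Z_{16}=y^{-4}\bigl(8q^{-1}-2112+128\,q^{-1}\bar q+4096\,q^{1/2}\bar q^{-1/2}+O(e^{-2\pi y})\bigr).$$
Condition (b) holds because weakly holomorphic modular forms have coefficients $O(e^{C\sqrt n})$. Thus Theorem \ref{thmB}(i) applies with $m=4$ and $N_0=8$. Corollary \ref{O16} follows from
$$\lambda_{4,4}=264,\qquad\lambda_{4,3}=-240,\qquad\lambda_{4,2}=72,\qquad\lambda_{4,1}=-8 .$$

\begin{remark}
The value of $\Str1$ can be checked without Section \ref{mainS}. The invariant function $Z_{16}-8H_4$ is bounded on $\mathcal F$, and hence on $\HH$. Therefore $f(y)=8y^4g_{H_4}(y)+O(y^4)$. The coefficient of $y^{-4}$ in $H_4$ is $E_4/\Delta=q^{-1}+264+O(q)$, so $f(y)\to8\cdot264=2112$.
\end{remark}

We next compactify on a torus, without Wilson lines. For $2\le D\le9$, let $\Lambda\subset\R^{10-D}\oplus\R^{10-D}$ be a lattice that is even and unimodular for the form $p_L^2-p_R^2$. The partition function is
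$$Z_\Lambda=Z_{16}\cdot y^{(10-D)/2}\sum_{(p_L,p_R)\in\Lambda}q^{p_L^2/2}\bar q^{\,p_R^2/2}.$$
Let $\ell$ be the minimum of $p_L^2+p_R^2$ over the non-zero vectors of $\Lambda$.

\begin{corollary}
Formula \eqref{KS} fails for every $Z_\Lambda$. The supertrace $\Str1$ exists if and only if $D$ is even and $\ell\ge2$, and then it equals $8\lambda_{m,m}\ne0$.
\end{corollary}

\begin{proof}
The terms of $Z_{16}$ with $n<0$ have $n=-1$ and $n'\in\{0,1,2,\dots\}$. Hence $Z_\Lambda$ is tachyon-free, and $N_b$ is $8$ times the number of vectors with $p_L^2=p_R^2=2b$. In particular, $N_0=8$. As $\Lambda$ is even, every vector with $p_L^2+p_R^2<2$ has $p_L^2=p_R^2$. So $N_b=0$ for all $b>0$ exactly when $\ell\ge2$, and Theorem \ref{thmB} applies.
\end{proof}

For instance, in dimension four $\Str 1$ either does not exist or equals $-1920$.

\section{Supertraces with other regulators}\label{reg}

The terms \eqref{osc} are large, but they oscillate, and so they can be removed by integrating against suitable test functions. Test functions that decay fast enough to offset exponential growth also appear in \cite{Ca} and \cite{DLRR}. We need them, in addition, to be holomorphic in a sector.

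\begin{lemma}\label{test}
Let $\tau=(\alpha,\beta,\kappa)$ with $0\le\beta<\kappa$, and let $\arcsin(\beta/\kappa)<\omega<\pi/2$. For $\delta>0$, let $\varphi_\delta$ be holomorphic in the sector $|\arg y|<\omega$. Assume that the $\varphi_\delta$ are uniformly bounded on bounded subsets of the sector and tend to $0$ pointwise as $\delta\to0$. Assume also that $\varphi_\delta(y)\ll_{\delta,C}e^{-C/y}$ on $(0,1]$ for every $C$. Then
$$\lim_{\delta\to0}\int_0^1G_\tau(y)\varphi_\delta(y)\,\frac{dy}y=0 .$$
\end{lemma}

\begin{proof}
The last assumption makes the following integrals absolutely convergent. By the definition of $\Phi_\tau$, followed by the substitutions $z\mapsto-1/z$ and $x=yu$,
\begin{align*}
\int_0^\infty\Phi_\tau\Bigl(\frac1{c^2y}\Bigr)\varphi_\delta(y)\frac{dy}y
&=\int_\HH h_\tau(-1/z)\,\varphi_\delta(y/c^2)\,y\,d\mu\\
&=\int_1^\infty y^{\alpha-2}e^{2\pi\beta y}\int_\R e^{-2\pi i\kappa yu}\,\varphi_\delta\Bigl(\frac1{c^2y(1+u^2)}\Bigr)\frac{du}{1+u^2}\,dy .
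\end{align*}
Choose $s$ with $\beta/\kappa<s<\sin\omega$. If $u=t-is'$ with $0\le s'\le s$, then
$$\Re(1+u^2)=1-s'^2+t^2\ge2|t|\sqrt{1-s'^2},\qquad|\Im(1+u^2)|=2s'|t| .$$
So $|\arg(1+u^2)|\le\arcsin s<\omega$, and the argument of $\varphi_\delta$ stays in a fixed bounded subset of the sector. We may therefore move the inner integral to $\Im u=-s$. After multiplication by $r_c(\kappa)c^{-2}$, the integrand is then
$$\ll c^{-2}\,y^{\Re\alpha-2}e^{-2\pi(\kappa s-\beta)y}\,(1+t^2)^{-1},$$
uniformly in $\delta$. The lemma follows by dominated convergence in $(c,y,t)$.
\end{proof}

For $0<\rho<1$, there is a probability density $p_\rho$ on $(0,\infty)$ such that $\int_0^\infty e^{-uy}p_\rho(y)\,dy=e^{-u^\rho}$ for $u\ge0$ (see \cite{Po}). Put $\omega(\rho):=\frac\pi2(\frac1\rho-1)$. We recall the standard estimates for $p_\rho$.

\begin{lemma}\label{stable}
Let $1/2<\rho<1$ and $j\ge0$. Then $p_\rho$ extends holomorphically to $|\arg y|<\omega(\rho)$, and $p_\rho^{(j)}(y)\ll\min(1,|y|^{-j-1-\rho})$ in each smaller sector. On $(0,1]$, we have $p_\rho^{(j)}(y)\ll e^{-C/y}$ for every $C$.
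\end{lemma}

\begin{proof}
Laplace inversion gives $p_\rho^{(j)}(y)=\frac1{2\pi i}\int u^je^{uy-u^\rho}du$ along any vertical line in $\Re u>0$. On the line $\Re u=y^{-2}$ this is $O(\exp(y^{-1}-cy^{-2\rho}))$ for some $c>0$, which proves the last claim.

Given $0<\omega<\omega(\rho)$, move the path to the rays $\arg u=\pm\psi$, where $\pi/2+\omega<\psi<\pi/(2\rho)$. On these rays $\Re u^\rho\gg|u|^\rho$, and $-\Re(uy)\gg|uy|$ for $|\arg y|\le\omega$. This gives the continuation and the bound $O(1)$. For the other bound, subtract $\int u^je^{uy}du=0$ and use $|e^{-u^\rho}-1|\le|u|^\rho$.
\end{proof}

\begin{theorem}\label{thmC}
Let $Z$ be as in Definition \ref{het}, with $D$ even. Let $b_*$ be the least $b>0$ with $N_b\ne0$, or $b_*=1/2$ if there is none, and put
$$\vartheta:=\arcsin(1-2b_*),\qquad\rho_0:=\frac\pi{\pi+2\vartheta}\in\bigl(\tfrac12,1\bigr].$$
\begin{enumerate}
\item[(i)] If $1/2<\rho<\rho_0$ and $0\le j\le m$, then $\sum_na(n)n^je^{-\eps n^\rho}$ tends to the right-hand side of \eqref{corrected} as $\eps\to0^+$.
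\item[(ii)] If $\rho_0<\rho\le1$, then $\sum_na(n)e^{-\eps n^\rho}$ is unbounded as $\eps\to0^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Write $p=p_\rho$ and $\eps=(4\pi\delta)^\rho$. By (b) and Lemma \ref{stable}, we may integrate \eqref{f} termwise to get
\begin{equation}\label{smooth}
(4\pi)^j\sum_na(n)n^je^{-\eps n^\rho}=\int_0^\infty f(y)\,\delta^{-j-1}p^{(j)}(y/\delta)\,dy .
\end{equation}
Let $\chi$ be smooth, compactly supported and equal to $1$ near $0$, and let $\Pi$ be as in \eqref{Pi}. Proposition \ref{decomp} and Lemma \ref{poly} give
$$f(y)=\chi(y)\Pi(y)+f_1(y)+y^m\sum_{b>0}N_bG_{\tau_b}(y),$$
where $f_1$ is bounded on $(0,\infty)$ and is $o(y^m)$ as $y\to0$. We insert the three parts into \eqref{smooth}.

After $j$ integrations by parts, the first gives $(-1)^j\int_0^\infty(\chi\Pi)^{(j)}(\delta v)p(v)\,dv$, which tends to $(-1)^j\Pi^{(j)}(0)$. The second gives
$$\int_0^\infty\frac{f_1(\delta v)}{(\delta v)^j}\,v^jp^{(j)}(v)\,dv,$$
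which tends to $0$ by dominated convergence. For the third, note that $\rho<\rho_0$ means $\vartheta<\omega(\rho)$. By Lemma \ref{stable}, the functions $\varphi_\delta(y)=y^{m-j}(y/\delta)^{j+1}p^{(j)}(y/\delta)$ satisfy the hypotheses of Lemma \ref{test} for any $\omega$ between these two angles. So the third part also contributes $0$ in the limit.

(ii) Here $b_*<1/2$. The case $\rho=1$ is Theorem \ref{thmB}(ii). Let $\rho<1$, and suppose that $K(\eps):=\sum a(n)e^{-\eps n^\rho}$ is bounded near $0$. It is then bounded on $(0,\infty)$. By (b), the series $L(u):=\sum a(n)e^{-4\sqrt{\pi un}}$ converges absolutely for large $u>0$. For such $u$, termwise integration gives the two formulas
\begin{align}
L(u)&=(16\pi u)^{-\rho}\int_0^\infty K(\eps)\,p_{1/(2\rho)}\bigl(\eps(16\pi u)^{-\rho}\bigr)\,d\eps,\label{L1}\\
\sqrt{\pi/u}\;L(u)&=\int_0^\infty Y^{-1/2}f(1/Y)\,e^{-uY}\,dY.\label{L2}
\end{align}
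By Lemma \ref{stable}, formula \eqref{L1} continues $L$ holomorphically to $|\arg u|<\pi-\pi/(2\rho)$. Since $\rho>\rho_0$, this sector contains $u_0:=\pi(\sin\vartheta+i\cos\vartheta)$. On the other hand, Theorem \ref{main} gives real constants $C_1\ne0$ and $C_2$ with
$$Y^{-1/2}f(1/Y)=Y^{-2m-2}e^{\pi Y\sin\vartheta}\bigl(C_1\cos(\pi Y\cos\vartheta+C_2)+o(1)\bigr)\qquad(Y\to\infty).$$
So \eqref{L2} remains valid in the part of the sector where $\Re u>\Re u_0$. The $(2m+2)$-nd derivative of its right-hand side at $u_0+t$ has modulus asymptotic to $|C_1|/(2t)$ as $t\to0^+$. This contradicts the holomorphy of $L$ at $u_0$.
\end{proof}

\begin{remark}
We leave the endpoint $\rho=\rho_0<1$ undecided. If $D$ is odd and $N_0\ne0$, then no $\rho\in(1/2,1]$ gives a finite value of $\Str1$. Indeed, Theorem \ref{main} and \eqref{real} show that $f(y)$ tends to $+\infty$ or to $-\infty$. By Fatou's lemma, so does \eqref{smooth} with $j=0$.
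\end{remark}

\end{document}
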